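\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\spex}{\operatorname{spex}}
\newcommand{\x}{\mathbf x}
\newcommand{\T}{\mathsf T}

\begin{document}
\title{\bf Spectral extrema on closed surfaces with given maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
{\small
We study the supremum $\spex_\Delta(\gamma)$ of the spectral radii of graphs with maximum degree at most $\Delta$ and Euler genus at most $\gamma$.
In 2010, answering a question of Hayes, Dvo\v{r}\'ak and Mohar showed that $\spex_\Delta(0)=\sqrt{8\Delta}+O(1)$.
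They also showed that the genus adds at most $O(\sqrt\gamma\log\gamma)$.
We settle the dependence on the genus by determining $\spex_\Delta(\gamma)$, for all $\Delta$ and $\gamma$, up to an additive error of $41$.

The answer has a phase transition at $\gamma=\Delta/3$, and below the transition the genus has no effect at all.
For an absolute constant $C$ and all large $\Delta$, the exact equality $\spex_\Delta(\gamma)=\spex_\Delta(0)$ holds if $\gamma\le\Delta/3-C\sqrt\Delta$ and fails if $\gamma\ge\Delta/3+C\sqrt\Delta$.
For $K_{2,k}$-free graphs, we reduce the genus term of Dvo\v{r}\'ak and Mohar to its correct order $\gamma^{1/3}$.
The proofs carry the structure found by Zhai, Fang and Lin for graphs of given order, namely two hubs joined to a path with few exceptional edges, to all scales of an eigenvector simultaneously.
}

\section{Introduction}

How large can the spectral radius of a graph on a given surface be?
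This question has been studied in two forms, according to whether the order or the maximum degree is prescribed.
The second form is the one that arises for infinite graphs and in the analysis of Glauber dynamics \cite{DM,Hayes}.

Let $\mathbb G(\gamma)$ be the family of finite simple graphs that embed on a closed surface of Euler genus at most $\gamma$.
Write $\rho(G)$ for the largest eigenvalue of the adjacency matrix $A(G)$, and $\Delta(G)$ for the maximum degree. We define
\[
\spex_\Delta(\gamma)=\sup\big\{\rho(G): G\in\mathbb G(\gamma),\ \Delta(G)\le\Delta\big\}.
\]
The join of $G$ and $H$ is denoted by $G\nabla H$.

For a prescribed order $n$, the problem is now well understood.
Hong \cite{Hong} and Ellingham and Zha \cite{EZ} gave upper bounds on surfaces.
Tait and Tobin \cite{TT} proved that $K_2\nabla P_{n-2}$ is the extremal planar graph for large $n$, and Liu, Ning and Wang \cite{LNW} treated all $n$.
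Zhai, Fang and Lin \cite{ZFL} found the extremal graph for every fixed $\gamma$ and large $n$.
Their key step shows that the rotation at a hub arranges the common neighbors of two hubs along a path, so that the genus contributes only $3\gamma$ further edges. Walk counts then decide between the remaining candidates.

For a prescribed maximum degree, Hayes \cite{Hayes} proved that $\spex_\Delta(0)\le\sqrt{12(\Delta-3)}$ for $\Delta\ge6$, and he asked how far the constant factor can be improved.
Dvo\v{r}\'ak and Mohar \cite{DM} showed that $\spex_\Delta(0)\le\sqrt{8\Delta-16}+2\sqrt3$, and that $\spex_\Delta(0)\ge\sqrt{8\Delta-16}$ for even $\Delta$.
For higher genus they obtained
\[
\spex_\Delta(\gamma)\le\sqrt{8\Delta}+O(\sqrt\gamma\log\gamma),
\]
and they observed that complete graphs prevent any exponent of $\gamma$ below $\frac12$.
To our knowledge, these are the best published estimates. They leave open whether the logarithm is necessary, how the two parameters interact, and when a surface first permits a larger spectral radius than the plane.

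This paper answers these questions. The first theorem holds with no restriction on the relative size of the parameters.

\begin{thm}\label{thm1.1}
For all integers $\Delta\ge2$ and $\gamma\ge0$, we have $|\spex_\Delta(\gamma)-\rho_0|\le41$, where
\[
\rho_0=\begin{cases}
\sqrt{8\Delta}, & \gamma\le\Delta/3;\\[1mm]
\sqrt{6\gamma}+\dfrac{2\Delta}{\sqrt{6\gamma}}, & \Delta/3<\gamma\le\Delta^2/6;\\[3mm]
\Delta, & \gamma>\Delta^2/6.
\end{cases}
\]
\end{thm}

In particular, the contributions of the degree and of the genus do not add up.
The second theorem shows that, below the transition, the contribution of the genus is exactly zero.

\begin{thm}\label{thm1.2}
Let $\Delta\ge2\times10^9$.\\
(i) If $\sqrt{6\gamma}\le\sqrt{2\Delta}-5\times10^6$, then $\spex_\Delta(\gamma)=\spex_\Delta(0)$.\\
(ii) If $\sqrt{6\gamma}\ge\sqrt{2\Delta}+12$, then $\spex_\Delta(\gamma)>\spex_\Delta(0)$.
\end{thm}

\begin{cor}\label{cor1.1}
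The least $\gamma$ with $\spex_\Delta(\gamma)>\spex_\Delta(0)$ is $\Delta/3+O(\sqrt\Delta)$ as $\Delta\to\infty$.
\end{cor}

We do not obtain a closed formula for the common value in Theorem \ref{thm1.2}(i). The proof shows that it is $2+\sqrt{8\Delta-32}-O(\Delta^{-1/2})$, with error $O(\Delta^{-1})$ when $\Delta$ is even; see \eqref{eq11}. The numerical constants have not been optimized.

For fixed $k$, Dvo\v{r}\'ak and Mohar \cite{DM} also proved that $\rho(G)\le2\sqrt{\Delta(G)}+O(\sqrt\gamma\log\gamma)$ for every $K_{2,k}$-free $G\in\mathbb G(\gamma)$. Here the exponent itself can be lowered.

\begin{thm}\label{thm1.3}
Let $k\ge2$. If $G\in\mathbb G(\gamma)$ has no subgraph $K_{2,k}$, then
\[
\rho(G)\le2\sqrt{\Delta(G)}+3(k^2\gamma)^{1/3}+12k+11.
\]
For fixed $k$, the order $\gamma^{1/3}$ is best possible.
\end{thm}

When the degree is bounded and the order is free, there are no dominating vertices, and the entries of the Perron vector may range over arbitrarily many scales.
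Our approach is to recover the structure of \cite{ZFL} at every scale, to charge the exceptional vertices by Euler's formula, and to compare the resulting pieces through their walk series.

\section{Preliminaries}

We refer to \cite{MT} for the basic theory of embeddings. Our embeddings need not be cellular.
For $S\subseteq V(G)$, let $e(S)$ be the number of edges inside $S$, and let $d_S(v)$ be the number of neighbors of $v$ in $S$.
For disjoint $S$ and $S'$, let $e(S,S')$ be the number of edges between them. Throughout,
\[
\kappa=\sqrt{6\gamma}.
\]

\begin{lem}[see \cite{MT}]\label{lem2.1}
If $G\in\mathbb G(\gamma)$ has $n\ge3$ vertices, then $e(G)\le3(n-2+\gamma)$. If $G$ is also bipartite, then $e(G)\le2(n-2+\gamma)$.
\end{lem}

\begin{lem}[\cite{Ringel}]\label{lem2.2}
For $k\ge8$, the orientable genus of $K_k$ is $\lceil(k-3)(k-4)/12\rceil$ and its nonorientable genus is $\lceil(k-3)(k-4)/6\rceil$.
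In particular, if $8\le k\le\kappa$, then $K_k$ embeds on every closed surface of Euler genus $\gamma$.
\end{lem}

Let $b\ge1$ be a parameter, and always write $a=1/b$. Set
\begin{equation}\label{eq1}
f(s,t)=2st-as^2-at^2=(b-a)t^2-b(t-as)^2.
\end{equation}
The function $f$ is symmetric, and
\begin{equation}\label{eq2}
f(s,t)\le(b-a)t^2,\qquad f(s,t)\le(1-a)(s^2+t^2).
\end{equation}
Given a vector $\x$ on $V(G)$, we call $x_v$ the \emph{weight} of $v$, and we write
\[
\omega(S)=\sum_{v\in S}x_v^2,\qquad
\Phi(G)=\sum_{uv\in E(G)}f(x_u,x_v)=\x^\T A(G)\x-a\sum_{v\in V(G)}d_G(v)x_v^2 .
\]
For a subgraph $H$, the value $\Phi(H)$ is computed with the restriction of $\x$.
The Rayleigh principle and continuity give the following.

\begin{lem}\label{lem2.3}
If $\Phi(G)\le\lambda\,\omega(V(G))$ for all positive $\x$, then $\rho(G)\le a\Delta(G)+\lambda$.
\end{lem}

\begin{definition}\label{def2.1}
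A \emph{network} is a simple graph $Q$ with two distinct nonadjacent \emph{roots} $z_1,z_2$ such that $Q+z_1z_2$ is planar.
A pair $(G,Z)$ is \emph{admissible} in either of the following cases:

(i) $Z=\varnothing$, and $G$ is a simple graph embedded on a closed surface $\Sigma$ of Euler genus at most $\gamma$;

(ii) $G$ is a network with root set $Z$, embedded on the sphere $\Sigma$.

\noindent In case (ii), all statements about $(G,Z)$ are read with $\gamma=0$.
\end{definition}

To \emph{glue} a network to an edge $uv$ is to identify its roots with $u$ and $v$.
The network can be drawn in a thin disc beside $uv$, so gluing preserves embeddability on a given surface.
For the same reason, identifying the corresponding roots of several networks produces a network, their \emph{parallel union}.

\section{A structural theorem}

In this section, we confine the effect of the genus to a subgraph of size $O(\gamma)$, and we bound $\Phi$ on that subgraph.
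The deletion procedure below is the one behind the decomposition of Dvo\v{r}\'ak and Mohar \cite{DM}, and the use of orientations goes back to Hayes \cite{Hayes}.
In \cite{DM} the degree threshold grows with $\gamma$, so that nothing survives. We keep the threshold constant and study what is left.

\begin{thm}\label{thm3.1}
Let $(G,Z)$ be admissible. There are a possibly null subgraph $G_0$, called the \emph{core}, and a partition $E(G)=E_1\cup E_2\cup E(G_0)$ such that:\\
(i) $E_1$ has an orientation in which all out-degrees are at most $2$, and the vertices of $Z\cup V(G_0)$ have out-degree $0$;\\
(ii) every vertex is incident to at most $23$ edges of $E_2$, and the roots are incident to none;\\
(iii) $|G_0|\le5\gamma$ and $e(G_0)\le18\gamma$.
\end{thm}

\begin{proof}
Apply the following operations for as long as possible, with degrees taken in the current graph.

(a) Delete a non-root vertex of degree at most $2$, and put its edges in $E_1$, oriented away from it.

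(b) Delete an edge joining two non-root vertices of degree at most $23$, and put it in $E_2$.

\noindent A vertex has degree at most $23$ when it first loses an edge by (b), so (ii) holds.
Let $R$ be the final graph. If $V(R)=Z$, take $G_0$ to be null.

Otherwise, let $H$ consist of the roots and the vertices of degree at least $24$ in $R$, and let $L=V(R)\setminus H$.
Then $L$ is independent in $R$, and its vertices have degree at least $3$. Since $R$ has a non-root vertex, it follows that $|H|\ge3$.
Put $h=|H|-2+\gamma$. In $R$, Lemma \ref{lem2.1} gives $e(H)\le3h$ and $3|L|\le e(L,H)\le2|L|+2h$.
Hence $|L|\le2h$ and $e(L,H)\le6h$. Therefore
\[
24|H\setminus Z|\le2e(H)+e(L,H)\le12h\le12\big(|H\setminus Z|+\gamma\big),
\]
and so $1\le|H\setminus Z|\le\gamma$. This forces $Z=\varnothing$ and $h\le2\gamma$.
Thus $|R|\le5\gamma$ and $e(R)\le18\gamma$, and we take $G_0=R$.
\end{proof}

Next we count the $2$-walks from a vertex, as Ellingham and Zha \cite{EZ} did, but only those that end in a prescribed set.
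The coefficient $6$ of $\gamma$ comes from completing the wheel at that vertex, an operation used in \cite[Section 4]{ZFL}.

\begin{lem}\label{lem3.1}
If $G\in\mathbb G(\gamma)$ and $u\in S\subseteq V(G)$, then $\sum_{v\in N(u)}d_S(v)\le2d(u)+6|S|+6\gamma$.
\end{lem}

\begin{proof}
Let $S'=S\setminus\{u\}$ and $L=\{v\in N(u)\setminus S: d_S(v)\ge3\}$. We first show that
\begin{equation}\label{eq3}
e(S')+\sum_{v\in L}\big(d_S(v)-2\big)\le3(|S|+\gamma).
\end{equation}
By Lemma \ref{lem2.1}, we may assume $L\ne\varnothing$.
Consider the embedded subgraph on $S\cup L$ formed by the edges inside $S'$ and the edges between $L$ and $S$.
In this subgraph, the neighborhood of $u$ is the independent set $L$. List it as $v_1,\dots,v_{|L|}$ in the rotation at $u$.
For $1\le i<|L|$, draw a new edge $v_iv_{i+1}$ alongside the path $v_iuv_{i+1}$.
The resulting graph is simple and lies on the same surface. Hence
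\[
e(S')+\sum_{v\in L}d_S(v)+|L|-1\le3\big(|S|+|L|-2+\gamma\big),
\]
which gives \eqref{eq3}. Now
\[
\sum_{v\in N(u)}d_S(v)\le|N(u)\cap S|+2e(S')+2|N(u)\setminus S|+\sum_{v\in L}\big(d_S(v)-2\big).
\]
This is at most $2d(u)$ plus twice the left-hand side of \eqref{eq3}.
\end{proof}

\begin{lem}\label{lem3.2}
Let $M\ge0$ and $2b\ge\kappa+2M+18$. Then the core satisfies $\Phi(G_0)\le(2b-M)\,\omega(V(G_0))$ for every $\x$.
\end{lem}

\begin{proof}
We may assume that $G_0$ is not null, and we take all degrees in $G_0$.
Let $\lambda$ be the largest eigenvalue of the matrix of the quadratic form $\Phi(G_0)$, and suppose that $\lambda>2b-M$.
The off-diagonal entries of this matrix are nonnegative. So $\lambda$ has a nonnegative eigenvector $\mathbf y$, which we scale so that $\max_vy_v=y_u=1$. For every $v$,
\[
\lambda y_v\le\big(\lambda+ad(v)\big)y_v=\sum_{w\in N(v)}y_w\le d(v).
\]
Consequently,
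\begin{equation}\label{eq4}
\sum_{w}y_w\le\frac{2e(G_0)}\lambda\qquad\text{and}\qquad
\lambda\big(\lambda+ad(u)\big)\le\sum_{v\in N(u)}\sum_{w\in N(v)}y_w.
\end{equation}
Apply Lemma \ref{lem3.1} to $S=\{w:y_w>t\}$ and integrate over $0\le t<1$.
This bounds the double sum in \eqref{eq4} by $2d(u)+6\sum_wy_w+6\gamma$.
We have $2-a\lambda<aM$, $d(u)\le5\gamma$ and $e(G_0)\le18\gamma$. Also $\kappa\le2b$ and $\kappa<\lambda$. Hence
\[
\lambda^2\le6\gamma+5aM\gamma+\frac{216\gamma}\lambda
\le\kappa^2+\Big(\frac53M+36\Big)\kappa\le(\kappa+M+18)^2 .
\]
Thus $\lambda\le2b-M$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm1.1} and \ref{thm1.3}}

We first prepare the constructions. Let $\Delta\ge40$, let $m$ be the largest even integer not exceeding $\Delta-4$, and fix a real number $\rho\ge\spex_\Delta(0)$.
For an admissible pair $(G,Z)$, put
\[
\Psi(G)=\x^\T A(G)\x-\rho\,\omega\big(V(G)\setminus Z\big).
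\]
The \emph{gain} of a network $Q$ with $\Delta(Q)\le\Delta$ is
\[
g(Q)=\tfrac12\sup\big\{\Psi(Q):\ \x\ge0,\ x_{z_1}=x_{z_2}=1\big\}.
\]
Since $\rho(Q)\le\rho$, we have $0\le g(Q)\le\rho$. Gains add under parallel union.
Let $g_r$ be the supremum of $g(Q)$ over all networks with $\Delta(Q)\le\Delta$ whose roots have degree at most $r$.

The gain is a variational form of the walk series of Zhang \cite{Zhang} used in \cite{ZFL}.
Indeed, if $\rho>\rho(Q-Z)$, then $2g(Q)=\sum_{\ell\ge2}w_\ell\,\rho^{1-\ell}$, where $w_\ell$ counts the $\ell$-walks that meet $Z$ precisely at their two ends.
The recursion in the next proof is the construction of \cite{DM}, with each independent set of common neighbors replaced by a path.

\begin{lem}\label{lem4.1}
There is a unique $\theta\ge\sqrt{2m}$ such that
\begin{equation}\label{eq5}
\rho-2+\frac2m=\theta+\frac{2m}\theta .
\end{equation}
In particular, $\rho\ge\sqrt{8m}+2-\frac2m$. Moreover, $g_m\le\theta$, and $g_r\ge\frac{2r}{\theta+1}$ for every even $r$ with $0\le r\le m$.
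\end{lem}

\begin{proof}
Let $r$ be even with $2\le r\le m$, and let $Q$ be a network with $\Delta(Q)\le\Delta$ and root degrees at most $m$.
Join two new roots to all vertices of a path $y_1y_2\cdots y_r$, and glue a copy of $Q$ to each edge $y_{2i-1}y_{2i}$.
This is a network of maximum degree at most $\Delta$ whose roots have degree $r$.
Give every $y_i$ the weight $\tau>0$ and optimize inside the copies of $Q$. We obtain
\[
2g_r\ge4r\tau-r\Big(\rho-2+\frac2r-g(Q)\Big)\tau^2 .
\]
As $g_r$ is finite, the expression in parentheses is positive. Maximizing over $\tau$ and letting $g(Q)$ tend to $g_m$, we get
\begin{equation}\label{eq6}
g_r\Big(\rho-2+\frac2r-g_m\Big)\ge2r.
\end{equation}
Let $\sigma=\rho-2+\frac2m$. For $r=m$, \eqref{eq6} reads $g_m(\sigma-g_m)\ge2m$.
Hence $\sigma\ge\sqrt{8m}$, so $\theta$ exists. Moreover, $g_m$ lies between the roots $\sigma-\theta$ and $\theta$ of $t(\sigma-t)=2m$.
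Thus $\rho-2+\frac2r-g_m\le\theta+1$, and \eqref{eq6} gives the last assertion, which is trivial for $r=0$.
\end{proof}

\begin{lem}\label{lem4.2}
If $\kappa\ge\sqrt{2\Delta}$ and $\rho=\spex_\Delta(\gamma)$, then $\theta>\min\{\kappa,\Delta\}-10$.
\end{lem}

\begin{proof}
Let $k$ be the largest even integer not exceeding $\min\{\kappa,\Delta\}$, so $k\ge8$.
Let $r$ be the even member of $\{\Delta-k,\Delta-k+1\}$. Then $0\le r\le m$ and $m-r\le k$.
Take a network $Q$ with $\Delta(Q)\le\Delta$ and root degrees at most $r$, and glue a copy of it to each edge of a perfect matching of $K_k$.
By Lemma \ref{lem2.2}, the resulting graph is in $\mathbb G(\gamma)$, and its maximum degree is at most $\Delta$.
Giving weight $1$ to the vertices of $K_k$, we find that $k(k-1)+kg(Q)-\rho k\le0$. Hence $\rho\ge k-1+g_r$.
By Lemma \ref{lem4.1},
\[
k\le\theta+3+\frac{2m}\theta-\frac{2r}{\theta+1}
=\theta+3+\frac{2m}{\theta(\theta+1)}+\frac{2(m-r)}{\theta+1}\le\theta+4+\frac{2k}{\theta+1}.
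\]
Since $\theta\ge\sqrt{72}$, this gives $k\le\theta+6+\frac{10}{\theta-1}\le\theta+8$. The lemma follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1.1}}]
We start with the upper bound, which is trivial when $\rho_0=\Delta$.
In the other two ranges, $\rho_0=s+2\Delta/s$ with $s=\max\{\kappa,\sqrt{2\Delta}\}$.
Let $G\in\mathbb G(\gamma)$ have $\Delta(G)\le\Delta$, take $2b=s+18$, and apply Theorem \ref{thm3.1}.
By \eqref{eq2}, the edges of $E_1$ contribute at most $2b\,\omega(V(G)\setminus V(G_0))$ to $\Phi(G)$, and those of $E_2$ contribute at most $23\,\omega(V(G))$.
Lemma \ref{lem3.2} with $M=0$ then gives $\Phi(G)\le(2b+23)\,\omega(V(G))$. By Lemma \ref{lem2.3},
\[
\rho(G)\le\frac\Delta b+2b+23\le\rho_0+41.
\]

For the lower bound, note that $\rho_0\le\Delta+2$, so we may assume $\Delta\ge40$. Let $\rho=\spex_\Delta(\gamma)$.
If $\gamma\le\Delta/3$, then Lemma \ref{lem4.1} gives $\rho\ge\sqrt{8\Delta-40}\ge\rho_0-2$.
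If $\gamma>\Delta^2/6$, then $K_\Delta\in\mathbb G(\gamma)$, and so $\rho\ge\rho_0-1$.
In the middle range, $\theta>\kappa-10$ by Lemma \ref{lem4.2}.
The function $t+2m/t$ has derivative in $[0,1]$ for $t\ge\sqrt{2m}$. Hence \eqref{eq5} gives $\rho\ge\kappa+2m/\kappa-9\ge\rho_0-11$.
This completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1.3}}]
We may assume $\Delta(G)\ge1$.
Run the procedure of Theorem \ref{thm3.1} with $1$ in place of $2$ in (a), and with $12k+11$ in place of $23$ in (b).
Let $G_0$ be the final graph, let $H$ be its set of vertices of degree at least $12(k+1)$, and put $h=|H|+\gamma$.
The other vertices of $G_0$ form an independent set $L$, and each has degree at least $2$.

As before, $e(H)\le3h$, and the vertices of $L$ of degree at least $3$ are incident to at most $6h$ edges.
Suppressing the vertices of degree $2$ shows that they have at most $3h$ distinct neighborhoods, and each neighborhood occurs at most $k-1$ times. Thus $e(L,H)\le6kh$.
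It follows that $12(k+1)|H|\le6(k+1)h$. Hence $|H|\le\gamma$ and $e(G_0)\le(12k+6)\gamma$.

Take $b=\max\{\sqrt{\Delta(G)},\,3(k^2\gamma)^{1/3}\}$. If $G_0$ is not null, define $\lambda,\mathbf y,u$ as in Lemma \ref{lem3.2}, and suppose that $\lambda>b$.
Every $w\ne u$ has at most $k-1$ common neighbors with $u$. So \eqref{eq4} gives
\[
\lambda^2+d(u)\le d(u)+\frac{2(k-1)e(G_0)}\lambda .
\]
Hence $\lambda^3\le24k^2\gamma\le b^3$, a contradiction.
Therefore $\Phi(G)\le(b+12k+11)\,\omega(V(G))$, and Lemma \ref{lem2.3} gives the stated bound.

For sharpness, the incidence graph of a projective plane of order $q$ is $K_{2,2}$-free and $(q+1)$-regular. Its spectral radius is $q+1$, and its Euler genus is at most its number of edges, which is $O(q^3)$.
\end{proof}

\section{Lemmas and claims for Theorem \ref{thm1.2}}

An exact result cannot afford the loss caused by the edges of $E_2$.
We shall show that the vertices which do not resemble path vertices of $K_2\nabla P_n$ have, on average, enough slack to absorb this loss.
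Throughout this section, $(G,Z)$ is admissible, $\x$ is positive, and $2b\ge\kappa+200$. Set
\[
\mu=2(b-a)+2(1-a)=2b+2-4a.
\]

A \emph{parent} of a non-root vertex $v$ is a neighbor $u$ with $\frac12bx_v\le x_u\le\frac32bx_v$. Roots have no parents. By \eqref{eq1}, for a non-root vertex $v$,
\begin{equation}\label{eq7}
f(x_u,x_v)\le\tfrac34bx_v^2\quad\text{if the neighbor $u$ is not a parent of $v$.}
\end{equation}

\begin{definition}\label{def5.1}
Let $p,q$ be distinct vertices, each of which is a parent of both $w$ and $w'$.
Let $F\subseteq\Sigma$ be an open disc bounded by the cycle $pwqw'$.
When $\Sigma$ is the sphere, we also allow $w=w'$, and then $F$ is the complement of the path $pwq$.
We call $F$ a \emph{cell}, with \emph{hubs} $p,q$, if every vertex in $F$ is a non-root of weight at most $\frac a2\min\{x_p,x_q\}$.
The graph is \emph{reduced} if no cell contains a vertex.
\end{definition}

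A cell $F$ determines a network $Q_F$ with roots $w,w'$. Its other vertices are those in $F$, and its edges are those with an end in $F$ and no end at a hub. If $w=w'$, we take $p$ as an isolated second root.
Since $w\notin Z$, the network $Q_F$ has fewer non-root vertices than $G$. The omitted edges satisfy
\begin{equation}\label{eq8}
2x_ux_v\le ax_u^2\quad\text{whenever $u$ is a hub of $F$ and $v\in F$.}
\end{equation}

\begin{lem}\label{lem5.1}
There are pairwise disjoint cells $F_1,\dots,F_s$, where $s\ge0$, such that deleting the vertices in them leaves a reduced graph $G'$. The boundary of every $F_i$ belongs to $G'$.
\end{lem}

\begin{proof}
Choose pairwise disjoint cells containing as many vertices as possible. They are disjoint open sets, so none meets the boundary of another. This proves the last assertion.

Suppose that a cell $F$ of $G'$, with hubs $p,q$, contains a vertex of $G'$.
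Since $G$ is simple, an edge of $G'$ passing through $F_i$ joins either its two hubs or its other two boundary vertices.
In both cases, the weights of its ends differ by a factor of at most $3$.
Along an edge of the boundary of $F$, the weights differ by a factor of at least $b/2>3$.
Thus the boundary of $F$ avoids $F_i$, and so $F_i$ is either contained in $F$ or disjoint from $F$.

If $F_i\subseteq F$, then the hubs of $F_i$ are two distinct vertices of $G'$ in the closure of $F$.
The two heaviest such vertices are $p$ and $q$. Hence every vertex in $F_i$ has weight at most $\frac a2\min\{x_p,x_q\}$.
Therefore $F$ is a cell of $G$. Replacing the cells $F_i\subseteq F$ by $F$ contradicts our choice.
\end{proof}

\begin{definition}\label{def5.2}
A non-root vertex $v$ is \emph{deficient} if it has fewer than two parents.
It is \emph{regular} if it has two parents $p,q$ such that:

(i) $v$ has at most two neighbors besides $p$ and $q$, and each is a non-root of degree at most $4$;

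(ii) $v$ is not a parent of any vertex.
\end{definition}

Let $Y$ be the set of regular vertices, let $U=V(G)\setminus(Z\cup Y)$, and let $D\subseteq U$ be the set of deficient vertices.
For every non-root $v\notin D$, fix two parents $p(v),q(v)$. When $v$ is regular, we use those in Definition \ref{def5.2}.

In the next three claims, $G$ is assumed to be reduced. Fix $t>0$.
Let $P_t$ be the set of all parents of vertices of weight greater than $t/4$, and put
\[
D_t=\{v\in D:x_v>t/4\},\qquad B=Z\cup P_t\cup D_t,\qquad T=\{v\in U\setminus B:x_v>t\}.
\]
Every $v\in T$ is non-deficient, and $p(v),q(v)\in B$.
Regard each path $p(v)\,v\,q(v)$ with $v\in T$ as a single edge. This gives a loopless multigraph $\Gamma$ on the vertex set $B$, embedded on $\Sigma$.
A \emph{digon} is a face of $\Gamma$ that is an open disc and has a boundary walk of length two.
The two sides of a digon belong to distinct edges, unless $\Gamma$ is a single edge on the sphere.
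Call $v\in T$ \emph{exposed} if at least one side of its edge does not lie on a digon.

\begin{claim}\label{cl5.1}
Every vertex of $T$ is exposed or shares a digon with an exposed vertex.
\end{claim}

\begin{proof}
Consider a digon $F$, bounded by the paths $pvq$ and $pv'q$.
Let $w$ be a vertex in $F$ with $x_w>t/4$. As $w\notin B$, it is neither a root nor deficient.
Its parents belong to $B$ and to the closure of $F$, so they are $p$ and $q$.

The paths $pwq$ through these vertices are internally disjoint.
We may thus list these vertices as $w_1,\dots,w_{\ell-1}$ so that, with $w_0=v$ and $w_\ell=v'$, the paths divide $F$ into discs bounded by $pw_{i-1}qw_i$ for $1\le i\le\ell$.
Every vertex inside one of these discs is a non-root of weight at most $t/4$, while $x_p,x_q>bt/2$.
So the discs are cells, and they contain no vertices.

Consequently, each of $w_1,\dots,w_{\ell-1}$ has degree at most $4$, and the only possible edge leaving $v$ on this side is $vw_1$.
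Note that $w_1$ is a non-root of weight greater than $t/4$. Since $v\notin P_t$, the vertex $v$ is not a parent of $w_1$.

It follows that a non-exposed vertex $v\in T$ has at most two neighbors besides $p(v)$ and $q(v)$, and that it is not a parent of any vertex.
If $v$ shared no digon with an exposed vertex, those neighbors would also have degree at most $4$. Then $v$ would be regular, contrary to $v\in U$.
\end{proof}

\begin{claim}\label{cl5.2}
$|T|\le12\big(|B\setminus Z|+\gamma\big)$.
\end{claim}

\begin{proof}
Assume $T\ne\varnothing$, and let $h=|B|-2+\gamma\le|B\setminus Z|+\gamma$.
Euler's formula gives $|B|-|T|+\sum_F\chi(F)\ge2-\gamma$, where $F$ ranges over the faces of $\Gamma$.
Here $\chi(F)=1$ if $F$ is an open disc, and $\chi(F)\le0$ otherwise.
Thus the number $\varphi$ of disc faces is at least $|T|-h$.

Let $\varphi_2$ be the number of digons. Every other disc face has length at least three, so $2|T|\ge3\varphi-\varphi_2$. Hence $\varphi_2\ge|T|-3h$.
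At most $2|T|-2\varphi_2\le6h$ sides of edges therefore fail to lie on a digon, and at most $6h$ vertices are exposed.
An exposed vertex lies on at most one digon. By Claim \ref{cl5.1}, $|T|\le12h$.
\end{proof}

\begin{claim}\label{cl5.3}
$\omega(U)\le250\,\omega(D)$.
\end{claim}

\begin{proof}
Regular vertices are not parents, so $P_t\setminus Z\subseteq\{u\in U:8ax_u>t\}$.
A vertex of $U\setminus D$ of weight greater than $t$ lies in $T$ or in $P_t\setminus Z$. By Claim \ref{cl5.2},
\[
\big|\{v\in U\setminus D:x_v>t\}\big|\le13\big|\{u\in U:8ax_u>t\}\big|+12\big|\{v\in D:4x_v>t\}\big|+12\gamma .
\]
Let $x^*$ be the largest weight. The left-hand side vanishes for $t\ge2ax^*$.
Multiplying by $2t$ and integrating over $0<t<2ax^*$, we obtain
\[
\omega(U\setminus D)\le832a^2\,\omega(U)+192\,\omega(D)+48\gamma a^2(x^*)^2 .
\]
If $\gamma>0$, then $Z=\varnothing$, and a vertex of weight $x^*$ is deficient. Since $6\gamma\le4b^2$, the last term is at most $32\,\omega(D)$.
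Hence $(1-832a^2)\,\omega(U)\le225\,\omega(D)$, and the claim follows from $a\le\frac1{100}$.
\end{proof}

\begin{lem}\label{lem5.2}
Let $M\ge0$ and $2b\ge\kappa+2000(M+27)$. If $G$ is reduced, then
\[
\Phi(G)\le\mu\,\omega(Y)+(2b-M)\,\omega(U).
\]
\end{lem}

\begin{proof}
By \eqref{eq2}, the edges $vp(v)$ and $vq(v)$ with $v\in Y$ contribute at most $2(b-a)\,\omega(Y)$.
Consider the other edges with an end in $Y$. A vertex of $Y$ is incident to at most two of them, a vertex of $U$ to at most four, and a root to none.
The second inequality in \eqref{eq2} gives
\begin{equation}\label{eq9}
\Phi(G)\le\Phi(G-Y)+\mu\,\omega(Y)+4\,\omega(U).
\end{equation}

Put $M'=250(M+27)$. Then $b\ge4M'$ and $2b\ge\kappa+2M'+18$. Apply Theorem \ref{thm3.1} to $(G-Y,Z)$.
The edges of $E_1$ leaving a vertex $v$ contribute at most $2bx_v^2$.
If $v\in D$, then \eqref{eq7} improves this to $\frac74bx_v^2\le(2b-M')x_v^2$.
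The edges of $E_2$ contribute at most $23\,\omega(U)$.
By Lemma \ref{lem3.2}, the core contributes at most $(2b-M')\,\omega(V(G_0))$.
Hence, by Claim \ref{cl5.3},
\[
\Phi(G-Y)\le(2b+23)\,\omega(U)-M'\omega(D)\le(2b-M-4)\,\omega(U).
\]
Together with \eqref{eq9}, this proves the lemma.
\end{proof}

\begin{lem}\label{lem5.3}
If $2b\ge\kappa+54000$, then every admissible pair, reduced or not, satisfies
\begin{equation}\label{eq10}
\Phi(G)\le\mu\,\omega\big(V(G)\setminus Z\big).
\end{equation}
\end{lem}

\begin{proof}
We use induction on $|V(G)\setminus Z|$, the case $V(G)=Z$ being trivial.
Take $F_1,\dots,F_s$ and $G'$ from Lemma \ref{lem5.1}. By \eqref{eq8}, $\Phi(G)\le\Phi(G')+\sum_i\Phi(Q_{F_i})$.
Apply the induction hypothesis to each $Q_{F_i}$, and Lemma \ref{lem5.2} with $M=0$ to $G'$. As $2b\le\mu$, we get \eqref{eq10}.
\end{proof}

\section{Proof of Theorem \ref{thm1.2}}

Throughout this section, $\Delta\ge2\times10^9$ and
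\[
\rho=\spex_\Delta(0),\qquad b_0=\sqrt{(\Delta-4)/2},\qquad a_0=1/b_0.
\]
We use $m,\Psi,g,\theta$ from Section 4 with this value of $\rho$. Note that $2b_0^2-1\le m\le2b_0^2$ and $2b_0\ge54000$.
Lemma \ref{lem4.1} bounds $\rho$ from below. Lemmas \ref{lem5.3} and \ref{lem2.3}, applied to planar graphs with $b=b_0$, bound it from above. We obtain
\begin{equation}\label{eq11}
\sqrt{8m}+2-\frac2m\le\rho\le4b_0+2=\sqrt{8\Delta-32}+2.
\end{equation}
Thus $\sigma=\rho-2+\frac2m$ satisfies $\sigma\le4b_0+\frac2m$ and $\sigma^2-8m\le9$.
Since $\theta=\frac12(\sigma+\sqrt{\sigma^2-8m})$ and $4b_0-\sqrt{8m}\le\sqrt{2/m}$, it follows that
\begin{equation}\label{eq12}
\theta\le2b_0+2\qquad\text{and}\qquad0\le4b_0+2-\rho\le2a_0.
\end{equation}

The next lemma uses the extremality of $\rho$, through the inequality $g_m\le\theta$. It is what allows us to prove an equality without knowing $\rho$ exactly.

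\begin{lem}\label{lem6.1}
Let $Q$ be a network with $\Delta(Q)\le\Delta$ whose two roots have the same neighborhood, of size $k\ge1$.
Then $\Psi(Q)\le(a_0+4a_0^2)\,k\,\omega(Z)$ for every positive $\x$.
\end{lem}

\begin{proof}
Replacing both root weights by their mean $\tau$ does not change $\Psi(Q)$. Hence $\Psi(Q)\le2\tau^2g(Q)\le g(Q)\,\omega(Z)$.
It suffices to show that $g(Q)\le(a_0+4a_0^2)k$.

Suppose first that $k\le m$. Let $j=\lfloor m/k\rfloor$, and let $r$ be the largest even integer not exceeding $m-jk$.
Then $jk>m/2$. Hence $jk\ge b_0^2$ and $2b_0^2-2-jk\le r\le b_0^2$.
Take the parallel union of $j$ copies of $Q$ and a network with root degrees at most $r$. By Lemma \ref{lem4.1} and \eqref{eq12},
\[
jg(Q)\le g_m-g_r\le2b_0+2-\frac{2r}{2b_0+3}\le2b_0+2-ra_0+\frac32ra_0^2\le jka_0+4 .
\]
As $4\le4a_0^2jk$, the required bound follows.

Now suppose that $m<k\le\Delta$, and consider a nonnegative vector with both root weights $1$.
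Keep only the edges from the roots to their $m$ heaviest neighbors, and multiply all non-root weights by $m/k$.
The terms of $\Psi$ not involving a root are multiplied by $(m/k)^2$, and the sum of the other terms is multiplied by at least $(m/k)^2$. Therefore
\[
g(Q)\le\frac{k^2}{m^2}\,g_m\le k\cdot\frac{(2b_0^2+4)(2b_0+2)}{(2b_0^2-1)^2}\le(a_0+4a_0^2)k.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1.2}}]
(i) Take $b=b_0-5$ and $M=2223$. The hypothesis gives $b>2\times10^6$ and $2b\ge\kappa+2000(M+27)$.
Define $\delta=a\Delta+\mu-\rho$. Then $\delta=50a+(4b_0+2-\rho)$, so \eqref{eq12} gives
\begin{equation}\label{eq13}
0<\delta\le53a_0.
\end{equation}
We shall prove that every admissible pair $(G,Z)$ with $\Delta(G)\le\Delta$ and every positive $\x$ satisfy
\begin{equation}\label{eq14}
\varepsilon(G):=\Psi(G)-a\sum_{z\in Z}d_G(z)x_z^2\le0 .
\end{equation}
For $Z=\varnothing$, this says that $\rho(G)\le\rho$, which is statement (i).

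Take a counterexample with the fewest non-root vertices.
Let $F_1,\dots,F_s$ and $G'$ be given by Lemma \ref{lem5.1}, let $W=V(G)\setminus V(G')$, and define $Y$ and $U$ in $G'$.
Each $Q_{F_i}$ satisfies \eqref{eq14}. Together with \eqref{eq8}, this gives
\[
\sum_{uv\in E(G)\setminus E(G')}2x_ux_v\le\rho\,\omega(W)+a\sum_{v\in V(G')}\big(d_G(v)-d_{G'}(v)\big)x_v^2 .
\]
Consequently, by Lemma \ref{lem5.2} and $2b\le\mu$,
\begin{equation}\label{eq15}
0<\varepsilon(G)\le\Phi(G')-\sum_{v\in Y\cup U}\big(\rho-ad_G(v)\big)x_v^2\le\delta\,\omega(Y)-(M-\delta)\,\omega(U).
\end{equation}

Let $Y_0=\{v\in Y:\{p(v),q(v)\}=Z\}$, and put $Y_1=Y\setminus Y_0$ and $k=|Y_0|$.
Each $v\in Y_1$ has a parent $u\in U$, and then $x_v\le2ax_u$. Hence
\[
\omega(Y_1)\le4a^2\Delta\,\omega(U)\le9\,\omega(U).
\]
Now \eqref{eq15} yields $2200\,\omega(U)\le(M-10\delta)\,\omega(U)<\delta\,\omega(Y_0)$.
In particular, $k\ge1$, so $G$ is a network. Every $v\in Y_0$ satisfies $x_v^2\le2a^2\omega(Z)$. By \eqref{eq13}, we conclude that
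\begin{equation}\label{eq16}
2b\,\omega(U\cup Y_1)\le20b\,\omega(U)\le\frac{\delta a}{55}\,k\,\omega(Z)\le aa_0k\,\omega(Z).
\end{equation}

Let $Q$ be obtained from $G$ by deleting all edges $zv$ with $z\in Z$ and $v\notin Y_0$.
Deleting $zv$ lowers $\varepsilon$ by $2x_zx_v-ax_z^2$.
If $v\in W$, then $z$ is a hub of the cell containing $v$, and this quantity is nonpositive by \eqref{eq8}.
Otherwise $v\in U\cup Y_1$, and it is at most $bx_v^2$. Thus \eqref{eq16} gives
\[
\varepsilon(Q)\ge\varepsilon(G)-2b\,\omega(U\cup Y_1)>-aa_0k\,\omega(Z).
\]
On the other hand, both roots of $Q$ have neighborhood $Y_0$. Since $a-a_0=5aa_0$ and $a_0\le a$, Lemma \ref{lem6.1} gives
\[
\varepsilon(Q)\le(a_0+4a_0^2-a)\,k\,\omega(Z)\le-aa_0k\,\omega(Z).
\]
This contradiction proves \eqref{eq14}, and hence (i).

(ii) Suppose that $\kappa\ge\sqrt{2\Delta}+12$ and $\spex_\Delta(\gamma)=\rho$.
Lemma \ref{lem4.2} gives $\theta>\sqrt{2\Delta}+2>2b_0+2$, contradicting \eqref{eq12}.
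This completes the proof.
\end{proof}

\end{document}
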